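# Asymptotic analysis of the nonlinear finite predictor under long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of the optimal nonlinear finite predictor for linear processes with long memory. For memory parameter $d$ and i.i.d. innovations with unit variance and Fisher information $J$, the relative prediction error is asymptotic to
$$\frac{d^2+\pi^{-2}\operatorname{arsinh}^2\big(\sqrt{J-1}\,\sin\pi d\big)}{Jn}.$$
This agrees with the law $d^2/n$ of the linear theory only for Gaussian innovations. Nothing is assumed about the innovations beyond finite variance, and the spectral density may have any finite number of power zeros and singularities. We also obtain a non-Gaussian version of the Fisher–Hartwig exponent for the block entropy. Both results rest on a universality theorem for general spectral densities.

## 1. Introduction

### 1.1. Prediction

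Let $(\xi_k)_{k\in\mathbb Z}$ be i.i.d. centered random variables with variance $\sigma^2\in(0,\infty)$, and let
$$X_n=\sum_{j\ge0}c_j\xi_{n-j},\qquad n\in\mathbb Z,\tag{1.1}$$
where $c(z)=\sum_jc_jz^j$ is an outer function in the Hardy space $H^2$, with real coefficients and $c(0)=1$. In other words, $X$ is a purely non-deterministic process whose Wold innovations are i.i.d. Its spectral density is $f(\lambda)=\frac{\sigma^2}{2\pi}|c(e^{i\lambda})|^2$.

Given the infinite past, the best predictor of $X_n$ is linear and its mean squared error is $\sigma^2$. Given only $X_1,\dots,X_{n-1}$, the best predictor is the conditional expectation, which generally differs from the linear projection $P_{[1,n-1]}X_n$. There are thus two relative prediction errors,
$$\delta(n):=\mathsf E\big(X_n-P_{[1,n-1]}X_n\big)^2-\sigma^2,$$
$$\delta_*(n):=\mathsf E\big(X_n-\mathsf E(X_n\mid X_1,\dots,X_{n-1})\big)^2-\sigma^2 .$$
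Both tend to zero. The second one is the unavoidable cost of having a finite record. The corresponding cost for forecasts of the whole distribution is $\mathsf h(X_n\mid X_1,\dots,X_{n-1})-\mathsf h(\xi_0)$, where $\mathsf h$ denotes differential entropy.

### 1.2. Prior related results

The linear error is well understood; see the surveys [1, 4]. The standard setting for long memory is
$$f(\lambda)=f_1(\lambda)\prod_{j=1}^m|e^{i\lambda}-\zeta_j|^{-2d_j},\qquad d_j\in(-\infty,\tfrac12)\setminus\{0\},\tag{1.2}$$
where $m\ge1$ and $\zeta_1,\dots,\zeta_m$ are distinct points of the unit circle.

**Theorem 1.1** (Ibragimov and Solev [11]). *If $f_1$ is strictly positive and Hölder continuous of order at least $\frac12$, then $n\delta(n)$ is bounded away from zero and infinity.*

The exact constant turned out to depend only on the memory parameter. This was discovered by Inoue [12], together with the related law for the partial correlation coefficients $\alpha(n)$.

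**Theorem 1.2** (Inoue [13], Chigansky and Kleptsyna [6]). *Let $f$ be the spectral density of a FARIMA process, or of an ARMA process driven by fractional Gaussian noise (fGn), with $0<|d|<\frac12$. Suppose the AR and MA polynomials are coprime and have no zeros in the closed unit disk. Then*
$$\alpha(n)\sim\frac dn,\qquad \delta(n)\sim\sigma^2\frac{d^2}{n}.$$

For several singularities and analytic or sufficiently smooth $f_1$, Riemann–Hilbert analysis gives $\delta(n)\sim\sigma^2n^{-1}\sum_jd_j^2$ and the Fisher–Hartwig asymptotics of Toeplitz determinants [17, 7].

These results describe $\delta_*$ and the entropy only when $X$ is Gaussian; see [8] for the entropy in that case. For non-Gaussian moving averages, Kanter [15] and Shepp, Slepian and Wyner [20] obtained lower bounds for the optimal error. The latter paper also computes it for some first order models. Rosenblatt [19] studied when the predictor from the infinite past is nonlinear, and Breidt and Hsu [5] gave numerical methods for models of finite order. We are not aware of an earlier asymptotic formula for $\delta_*$ for a non-Gaussian linear process with long memory.

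### 1.3. This paper

If $\xi_0$ has an absolutely continuous density $p$, put $J:=\sigma^2\int (p')^2/p$. Otherwise put $J:=\infty$. Recall that $J\ge1$, with equality only for the Gaussian law. Define
$$\Omega(d,\kappa):=d^2+\frac1{\pi^2}\operatorname{arsinh}^2\big(\sqrt{\kappa-1}\,\sin\pi d\big),\qquad 1\le\kappa<\infty .$$
We assume that $\log f_1$ is integrable and that its Fourier coefficients $b_k$ satisfy
$$\sum_{k\ge n}|b_k|^2=o(1/n).\tag{1.3}$$

**Theorem 1.3.** *Let $X$ be the process (1.1), with spectral density satisfying (1.2) and (1.3). For $J<\infty$, put $\Omega:=\sum_{j=1}^m\Omega(d_j,J)$.*

1. *If $J<\infty$, then*
$$\delta_*(n)\sim\frac{\sigma^2\,\Omega}{J\,n}.\tag{1.4}$$
*If $J=\infty$, then $\delta_*(n)=o(1/n)$.*

2. *If $J<\infty$ and $\mathsf E|\xi_0|^r<\infty$ for some $r>2$, then*
$$\mathsf h(X_n\mid X_1,\dots,X_{n-1})-\mathsf h(\xi_0)\sim\frac{\Omega}{2n}.\tag{1.5}$$
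*Consequently,*
$$\mathsf h(X_1,\dots,X_n)=n\,\mathsf h(\xi_0)+\frac\Omega2\log n+o(\log n).\tag{1.6}$$

**Remark 1.** The proof also gives $\delta(n)\sim\sigma^2n^{-1}\sum_jd_j^2$ under (1.2) and (1.3). We have $\Omega(d,J)<Jd^2$ whenever $J>1$ and $d\ne0$. Hence $\delta_*(n)\sim\delta(n)$ *if and only if the innovations are Gaussian*. For example, $\delta_*(n)/\delta(n)$ tends to approximately $0.727$ for Laplace innovations and $d=0.4$. Corollary 4.5 below shows that there is no such gain for a large class of short memory processes.

**Remark 2.** Condition (1.3) holds if $f_1$ is positive and either absolutely continuous or Hölder of order greater than $\frac12$. This covers the spectra in Theorem 1.2, seasonal long memory, and MA zeros of any multiplicity on the unit circle.

Slowly varying factors are allowed too. In the long memory class of [14], one has $0<d<\frac12$ and $c_k\sim k^{d-1}\ell(k)$ with $\ell$ slowly varying, and the coefficients of $1/c$ are asymptotic to $-\pi^{-1}d\sin(\pi d)k^{-1-d}/\ell(k)$. The identity $(\log c)'=-c\,(1/c)'$ then shows that the $k$-th coefficient of $\log c$ is $d/k+o(1/k)$, which gives (1.3).

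One cannot replace $o(1/n)$ by $O(1/n)$ in (1.3), because $f_1$ could then contain a further singularity.

**Remark 3.** In the Gaussian case, (1.6) is the Fisher–Hartwig formula to logarithmic accuracy. In general, it shows that the mutual information between adjacent blocks of length $n$, the predictive information of [3], is asymptotic to $\frac\Omega2\log n$.

The conditional mutual information $\iota(n):=I(X_0;X_n\mid X_1,\dots,X_{n-1})$ is the decrement of the left side of (1.5). It equals $-\frac12\log(1-\alpha(n)^2)$ in the Gaussian case. Summation by parts gives $n^{-1}\sum_{k\le n}2k^2\iota(k)\to\Omega$, an averaged non-Gaussian form of the $d/n$ law. We do not prove a pointwise form.

### 1.4. Frequent notations

- By scaling, we assume $\sigma=1$. The letter $C$ denotes a constant which may differ between occurrences.
- We write $\mathcal G_n:=\sigma(X_1,\dots,X_{n-1})$ and $\mathsf E_n:=\mathsf E(\cdot\mid\mathcal G_n)$.
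- Hilbert space norms are denoted by $\|\cdot\|$ and $L^r$ norms by $\|\cdot\|_r$. The circle carries normalized Lebesgue measure.
- A hat denotes the Laplace transform. The distribution $\Phi_a:=t_+^{a-1}/\Gamma(a)$ is defined for all $a\in\mathbb C$ by $\widehat\Phi_a(v)=v^{-a}$, $\operatorname{Re}v>0$. Thus $\Phi_0$ is the Dirac mass and $\Phi_a*\Phi_b=\Phi_{a+b}$.

We use the following standard facts about Fisher information. Whether or not $J$ is finite [10, Ch. 4],
$$J=\sup\big\{(\mathsf E\phi'(\xi_0))^2/\mathsf E\phi(\xi_0)^2:\ \phi\in C_c^\infty(\mathbb R),\ \mathsf E\phi(\xi_0)^2>0\big\}.\tag{1.7}$$
If $J<\infty$, the score $\psi:=-p'/p$ satisfies $\mathsf E\psi(\xi_0)^2=J$ and $\mathsf E\psi(\xi_0)\phi(\xi_0)=\mathsf E\phi'(\xi_0)$ for Lipschitz $\phi$. Also, $\rho:=\sqrt p$ is bounded and locally absolutely continuous, with $\int(\rho')^2=J/4$. Squared Hellinger distance is subadditive on products, so
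$$d_{TV}\big((\xi_k)_k,(\xi_k+y_k)_k\big)\le\tfrac12\sqrt J\,\|y\|,\qquad y\in\ell^2.\tag{1.8}$$

Section 2 reduces Theorem 1.3 to four theorems. Section 3 collects estimates for $c(z)$, and Sections 4–7 prove the four theorems in turn. Two supporting arguments appear in the appendices.

## 2. Proof of Theorem 1.3

The formula for the prediction error is obtained in three steps.

1. The nonlinear problem is reduced to a weighted least squares problem, in which the innovation law enters only through $J$.
2. After rescaling, this problem splits into problems on the half-line, one for each singularity.
3. Each limit problem is solved by the Mellin transform.

A separate theorem converts the result into the entropy formula.

### 2.1. The weighted problem

For $u\in\ell^2(\mathbb Z)$, write $\xi(u):=\sum_ku_k\xi_k$. Let $(e_k)$ be the standard basis, and define $x_t\in\ell^2(\mathbb Z)$ by $X_t=\xi(x_t)$. Put
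$$V_n:=\operatorname{span}\{x_1,\dots,x_{n-1}\},\qquad x_n^\circ:=x_n-e_n.$$
Every $u\in x_n^\circ+V_n$ is supported on $\{k<n\}$ and satisfies
$$\delta_*(n)=\|\xi(u)-\mathsf E_n\xi(u)\|_2^2.\tag{2.1}$$
For $1\le\kappa<\infty$, define
$$\|u\|_\kappa^2:=\sum_{k\le0}u_k^2+\frac1\kappa\sum_{k\ge1}u_k^2,\qquad \delta_\kappa(n):=\min_{u\in x_n^\circ+V_n}\|u\|_\kappa^2 .\tag{2.2}$$
Then $\delta_1=\delta$ and $\delta/\kappa\le\delta_\kappa\le\delta$. The following universality theorem does not require (1.2).

**Theorem 2.1.** *Let $X$ be any process (1.1) with $\delta(n)>0$ and $\delta(n+1)/\delta(n)\to1$. Assume one of the following conditions:*

*(A1) $\sum_n\delta(n)^2<\infty$;*

*(A2) $\mathsf E\xi_0^4<\infty$ and, if $J<\infty$, the set $\{p>0\}$ is an interval.*

*If $J<\infty$, then $\delta_*(n)\sim\delta_J(n)$. Moreover, if $u$ is the minimizer in (2.2) for $\kappa=J$, then in $L^2$*
$$\mathsf E_nX_n=\xi(x_n^\circ-u)+\sum_{k=1}^{n-1}u_k\Big(\xi_k-\frac{\psi(\xi_k)}J\Big)+o\big(\sqrt{\delta(n)}\big).\tag{2.3}$$
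*If $J=\infty$, then $\delta_*(n)\le\delta_\kappa(n)+o(\delta(n))$ for every $\kappa$.*

A known principle says that, for a weak signal, noise with Fisher information $J$ acts like Gaussian noise with variance $1/J$. It underlies filters based on score-transformed observations [9, 16, 2] and weak signal expansions of mutual information [18]. Here the signal is the contribution of the unobserved past. The theorem says that innovations inside the observation window have effective variance $1/J$, while earlier ones have effective variance $1$.

### 2.2. The scaling limit

For complex $U\in L^2(\mathbb R_+)$, put $\|U\|_\kappa^2:=\kappa^{-1}\int_0^1|U|^2+\int_1^\infty|U|^2$, and let
$$\mathcal A_d:=\big\{U\in L^2(\mathbb R_+):\ \Phi_{-d}*(\Phi_0+U)\text{ is supported in }[0,1]\big\}.$$

**Theorem 2.2.** *Under (1.2) and (1.3), for every $\kappa\in[1,\infty)$,*
$$\lim_{n\to\infty}n\,\delta_\kappa(n)=\sum_{j=1}^m\ \inf_{U\in\mathcal A_{d_j}}\|U\|_\kappa^2 .$$

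### 2.3. Solution to the limit problem

**Theorem 2.3.** *For all $d<\frac12$ and $\kappa\in[1,\infty)$,*
$$\inf_{U\in\mathcal A_d}\|U\|_\kappa^2=\frac{\Omega(d,\kappa)}\kappa .$$

With $\kappa=1$, Theorems 2.2 and 2.3 give $n\delta(n)\to\sum_jd_j^2>0$. Therefore Theorem 2.1 applies under (A1). Taking $\kappa=J$ proves (1.4). If $J=\infty$, we let $\kappa\to\infty$ and use $\Omega(d,\kappa)/\kappa\to0$.

### 2.4. The entropy

**Theorem 2.4.** *Let $X$ be any process (1.1) with $\delta(n)>0$ for all $n$. If $J<\infty$ and $\mathsf E|\xi_0|^r<\infty$ for some $r>2$, then*
$$\mathsf h(X_n\mid X_1,\dots,X_{n-1})-\mathsf h(\xi_0)=\tfrac12J\,\delta_*(n)+o(\delta(n)).$$

Together with (1.4) this gives (1.5), and the chain rule gives (1.6). Theorem 1.3 thus follows from Theorems 2.1–2.4.

## 3. The function $c(z)$ and its properties

Under (1.2),
$$c(z)=e^{b(z)}\prod_{j=1}^m(1-\bar\zeta_jz)^{-d_j},\qquad b(z):=\sum_{k\ge1}b_kz^k .$$
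In this section and in Section 5, $s=1+i\omega$ with $\omega\in\mathbb R$. Put $q_{n,s}(z):=c(z)/c(ze^{-s/n})$, which belongs to $H^2$. For $d<\frac12$, define $U_d^s$ by
$$\widehat U_d^s(v)=(v+s)^dv^{-d}-1,\qquad \operatorname{Re}v>0.$$
The right side is bounded by $C|s|/|v|$ for $|v|\ge2|s|$, and by $1+C|s|^{|d|}|v|^{-d}$ otherwise. The Paley–Wiener theorem gives $U_d^s\in L^2(\mathbb R_+)$ and $\|U_d^s\|\le C|s|^C$.

**Lemma 3.1.** *Assume (1.2) and (1.3).*

*(i) $c(\zeta_je^{-v/n})/c(\zeta_je^{-1/n})\to v^{-d_j}$ for $\operatorname{Re}v>0$.*

*(ii) $|c(ze^{-s/n})/c(ze^{-1/n})|^{\pm1}\le C|s|^C$ for $|z|=1$ and all $n$ and $s$.*

*(iii) For fixed $s$, we have $n\|q_{n,s}-1\|^2\to\sum_j\|U_{d_j}^s\|^2$, and $q_{n,s}(\zeta_je^{-ix/n})\to(ix+s)^{d_j}(ix)^{-d_j}$ in $L^2_{\rm loc}(dx)$.*

*(iv) $\sqrt n\,\|q_{n,s}-1\|\le C|s|^C$ for all $n$ and $s$.*

*Proof.* By (1.3) and the Cauchy–Schwarz inequality,
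$$\varepsilon_l:=\Big(2^l\sum_{2^l\le k<2^{l+1}}|b_k|^2\Big)^{1/2}\to0,\qquad\sum_{2^l\le k<2^{l+1}}|b_k|\le\varepsilon_l.\tag{3.1}$$
Hence $|b'(z)|\le\sum_l2^{l+1}\varepsilon_l|z|^{2^l-1}=o(1/(1-|z|))$ as $|z|\to1$. It follows that $b(\zeta_je^{-v/n})-b(\zeta_je^{-1/n})\to0$, which proves (i).

We also get $|c'(z)/c(z)|\le C/(1-|z|)$. Thus, for $|z|=1$, the derivative of $v\mapsto\log c(ze^{-v/n})$ is bounded by $C/\operatorname{Re}v$. Put $H(z):=\log c(ze^{-1/n})-\log c(ze^{-s/n})$. Integration along the polygonal path through $1$, $|s|$, $|s|+i\omega$ and $s$ gives $\|H\|_\infty\le C+C\log|s|$. This proves (ii).

For (iii), write $q_{n,s}=q^0e^h$, where
$$q^0(z):=\prod_j\Big(\frac{1-\bar\zeta_jze^{-s/n}}{1-\bar\zeta_jz}\Big)^{d_j},\qquad h(z):=b(z)-b(ze^{-s/n}).$$
On the arc of points whose nearest singularity is $\zeta_j$, substitute $z=\zeta_je^{-ix/n}$. The other factors of $q^0$ are $1+O(1/n)$ there. So $q^0-1\to\widehat U^s_{d_j}(ix)$, and $|q^0-1|$ is bounded by $C_s|x|^{-\max(d_j,0)}$ for $|x|\le1$ and by $C_s/|x|$ for $|x|>1$. Dominated convergence proves (iii) with $q^0$ in place of $q_{n,s}$. The same bound gives $\|q^0-1\|_r=O(n^{-1/r})$ for some $r>2$.

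Appendix A shows that
$$\|e^h-1\|_r=o(n^{-1/r})\quad\text{for every }r\in[2,\infty).\tag{3.2}$$
Since $q_{n,s}-q^0=(e^h-1)+(q^0-1)(e^h-1)$, Hölder's inequality gives $\|q_{n,s}-q^0\|=o(n^{-1/2})$. This proves (iii).

Finally, the coefficients $\ell_k$ of $\log c$ satisfy $\sum_{k\ge N}|\ell_k|^2\le C/N$. Therefore
$$\|H\|^2\le\sum_k|\ell_k|^2\min(2,|s|k/n)^2\le C|s|^2/n.$$
Now (iv) follows from $q_{n,s}-1=(q_{n,1}-1)e^H+(e^H-1)$ and $|e^H-1|\le|H|e^{|H|}$. ∎

## 4. Proof of Theorem 2.1

Let $P=P_n$ be the orthogonal projection of $\ell^2(\mathbb Z)$ onto $V_n$, and let $Q=Q_n:=I-P$. Their matrix entries are denoted by $P_{kl}$ and $Q_{kl}$. Note that $\|Q_nx_n^\circ\|^2=\delta(n)$. Call a sequence of vectors $w=w^{(n)}$ *diffuse* if $\|w\|\le1$ and $w\to0$ weakly as $n\to\infty$.

### 4.1. Two geometric lemmas

**Lemma 4.1.** *Put $\beta_k:=\delta(k)$ for $k\ge1$, and $\beta_{1-N}:=4N^{-1}\sum_{t=1}^N\delta(t)$ for $N\ge1$. Then $Q_{kk}\le\beta_k$ for $1\le k<n$, and $P_{kk}\le\beta_k$ for $k\le0$.*

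*Proof.* For $1\le k<n$, the vector $e_k+Q_kx_k^\circ$ lies in $V_n$. This proves the first bound.

The map $x_t\mapsto x_{-t}$ preserves inner products. The $x_t$ span a dense subspace, so this map extends to a unitary operator $\mathcal R$. The vectors $\tilde e_t:=\mathcal Re_{-t}$ are orthonormal, and $\tilde e_t\perp x_l$ for $l>t$.

Let $B=\{1-N,\dots,0\}$. Let $E$, $\tilde E$ and $F$ be the projections onto the spans of $e_t$, $\tilde e_t$ and $x_t$ respectively, $t\in B$. All three have rank $N$. By stationarity and the first bound,
$$\|E-F\|_{HS}^2=2\sum_{k\in B}\|(I-F)e_k\|^2\le2\sum_{t=1}^N\delta(t).$$
By time reversal, the same bound holds for $\tilde E-F$. Let $P_\infty$ be the projection onto the closed span of $x_1,x_2,\dots$. Since $P_\infty\tilde E=0$,
$$\sum_{k\in B}\|P_\infty e_k\|^2\le\sum_{k\in B}\|(I-\tilde E)e_k\|^2=\tfrac12\|E-\tilde E\|_{HS}^2\le4\sum_{t=1}^N\delta(t).$$
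By stationarity, $\|P_\infty e_k\|$ is nondecreasing in $k$. So the smallest term on the left is the one with $k=1-N$. As $P_{kk}\le\|P_\infty e_k\|^2$, the second bound follows. ∎

We have $\beta_k\to0$ as $|k|\to\infty$. Under (A1), Hardy's inequality gives $\beta\in\ell^2$. Hence every diffuse $w$ satisfies
$$\sum_kw_k^2\beta_k\to0,\qquad\text{and, under (A1),}\qquad\sum_k|w_k|\beta_k\to0.\tag{4.1}$$

**Lemma 4.2.** *If $u$ is the minimizer in (2.2), then $u/\sqrt{\kappa\delta(n)}$ is diffuse.*

*Proof.* Consider first the unit vectors $y^{(n)}:=Q_nx_n^\circ/\sqrt{\delta(n)}$. For fixed $N$, the projection of $y^{(n)}$ onto $\operatorname{span}\{x_{1-N},\dots,x_{n-1}\}$ has squared norm $1-\delta(n+N)/\delta(n)$, which tends to zero. Hence $\langle y^{(n)},x_t\rangle\to0$ for each $t$, and $y^{(n)}\to0$ weakly.

Let $\Pi_n$ be the projection onto $V_n$ which is orthogonal for $\langle\cdot,\cdot\rangle_\kappa$. Then $u=\sqrt{\delta(n)}(I-\Pi_n)y^{(n)}$. The spaces $V_n$ increase, so $(I-\Pi_n)e$ converges in norm for each fixed $e\in\ell^2$. Consequently,
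$$\langle(I-\Pi_n)y^{(n)},e\rangle_\kappa=\langle y^{(n)},(I-\Pi_n)e\rangle_\kappa\to0 .$$
Finally, $\|u\|^2\le\kappa\delta_\kappa(n)\le\kappa\delta(n)$. ∎

### 4.2. Observable and hidden sums

The next two lemmas are the main part of the argument. We prove them here under (A1), which is the case needed for Theorem 1.3. Appendix B treats (A2).

We use one observation in both proofs. Let $T=\sum_kw_kg(\xi_k)$, where $\|w\|\le1$ and $g(\xi_0)$ is centered and square integrable. Let $R$ be either $\mathsf E_nT$ or $T-\mathsf E_nT$. Then
$$\|R\|_1\to0\quad\Longrightarrow\quad\|R\|_2\to0.\tag{4.2}$$
Indeed, split $g$ into a bounded centered part and a part with $L^2$ norm at most $\varepsilon$. This gives $T=T'+T''$ with $\|T'\|_4\le C_\varepsilon$ and $\|T''\|_2\le\varepsilon$. Thus
$$\mathsf ER^2=\mathsf ERT\le C_\varepsilon\|R\|_1^{1/2}\|R\|_2^{1/2}+\varepsilon\|R\|_2,$$
and (4.2) follows because $\|R\|_2$ is bounded.

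**Lemma 4.3.** *Let $g\in C^2(\mathbb R)$ have bounded first and second derivatives, and let $\mathsf Eg(\xi_0)=\mathsf Eg'(\xi_0)=0$. If $w$ is diffuse and $T=\sum_{k=1}^{n-1}w_kg(\xi_k)$, then $\|T-\mathsf E_nT\|_2\to0$.*

*Proof under (A1).* The variable $\eta_k:=\xi(Q_kx_k^\circ)$ depends only on $(\xi_l)_{l<k}$ and has variance $\delta(k)$. For $1\le k<n$, the sum $\xi_k+\eta_k$ is $\mathcal G_n$-measurable. Put $D_k:=g(\xi_k+\eta_k)-g(\xi_k)$. By Taylor's formula and $\mathsf Eg'(\xi_0)=0$,
$$\mathsf ED_k^2\le C\delta(k),\qquad|\mathsf E(D_k\mid\xi_l,\ l<k)|\le C\eta_k^2 .$$
Separating the martingale part and using (4.1), we get
$$\Big\|\sum_{k=1}^{n-1}w_kD_k\Big\|_1\le C\Big(\sum_kw_k^2\beta_k\Big)^{1/2}+C\sum_k|w_k|\beta_k\to0 .$$
Since $T+\sum_{k=1}^{n-1}w_kD_k$ is $\mathcal G_n$-measurable, $\|T-\mathsf E_nT\|_1\to0$. Apply (4.2). ∎

**Lemma 4.4.** *Let $J<\infty$, and let $g(\xi_0)\in L^2$ satisfy $\mathsf Eg(\xi_0)=\mathsf E\xi_0g(\xi_0)=0$. If $w$ is diffuse and $T=\sum_{k\le0}w_kg(\xi_k)$, then $\|\mathsf E_nT\|_2\to0$.*

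*Proof under (A1).* Bounded functions are dense among those satisfying the two constraints, and $\|T\|_2\le\|g(\xi_0)\|_2$. So we may assume $|g|\le1$. By truncation, we may also assume that each $w^{(n)}$ has finite support in $\{k\le0\}$. By (4.1),
$$\theta:=\sum_k|w_k|P_{kk}\to0.$$

Fix $t\in(0,1)$ and consider the probability density $Z:=\prod_k(1+tw_kg(\xi_k))$. By orthogonality, $\|Z-1-tT\|_2^2\le e^{t^2}-1-t^2\le t^4$. Therefore
$$\|\mathsf E_nT\|_1\le t+t^{-1}\|\mathsf E_nZ-1\|_1.\tag{4.3}$$
The last norm is twice the total variation distance between the laws of $(X_1,\dots,X_{n-1})$ under $\mathsf P$ and under $Z\,d\mathsf P$. We bound it by a coupling.

Form a random set $S$ by including each $k$ with probability $|w_k|$. Let $\xi_k'$ have density $(1+t\operatorname{sign}(w_k)g)p$. All these choices are independent of each other and of $\xi$. Put $\Delta_k:=\mathbf 1_{\{k\in S\}}(\xi_k'-\xi_k)$. Then $\xi+\Delta$ has the law of $\xi$ under $Z\,d\mathsf P$.

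The $\Delta_k$ are independent, and they are centered because $\mathsf E\xi_0g(\xi_0)=0$. Also $\mathsf E\Delta_k^2\le3|w_k|$. Hence
$$\mathsf E\|P\Delta\|^2\le3\theta,\qquad\mathsf P\Big(\sum_{k\in S}P_{kk}>\tfrac12\Big)\le2\theta.$$

Suppose $\sum_{k\in S}P_{kk}\le\frac12$. For $y\in V_n$ we have $y_k^2\le P_{kk}\|y\|^2$, so $\|y\|^2\le2\|y\mathbf 1_{S^c}\|^2$. The linear functional $y\mathbf 1_{S^c}\mapsto\langle y,\Delta\rangle$ is therefore well defined and has norm at most $\sqrt2\|P\Delta\|$. Its Riesz representative $\Delta'$ is supported on $S^c$ and satisfies
$$P\Delta'=P\Delta,\qquad\|\Delta'\|\le\sqrt2\,\|P\Delta\|.$$
Thus the inputs $\xi+\Delta$ and $\xi+\Delta'$ produce the same observations.

Conditionally on $S$ and $(\xi_k,\xi_k')_{k\in S}$, the vector $\Delta'$ is deterministic and the variables $(\xi_k)_{k\notin S}$ are i.i.d. with density $p$. Applying (1.8) conditionally and averaging gives
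$$\tfrac12\|\mathsf E_nZ-1\|_1\le2\theta+\tfrac12\sqrt{6J\theta}\to0.$$
Let $n\to\infty$ and then $t\to0$ in (4.3), and apply (4.2). ∎

### 4.3. Completion of the proof

Put $g(x):=x-\psi(x)/J$, with $g(x):=x$ if $J=\infty$. By (1.7), for each $\varepsilon>0$ there is $\phi\in C_c^\infty(\mathbb R)$ with $\mathsf E\phi'(\xi_0)=1$ and $\mathsf E\phi(\xi_0)^2\le1/J+\varepsilon$. The function $g_\varepsilon(x):=x-\phi(x)+\mathsf E\phi(\xi_0)$ satisfies the assumptions of Lemma 4.3, and
$$\mathsf E\big(g(\xi_0)-g_\varepsilon(\xi_0)\big)^2\le\mathsf E\phi(\xi_0)^2-1/J\le\varepsilon .$$
So the conclusion of Lemma 4.3 holds for $g$ as well. Let $u$ be the minimizer in (2.2), and put $T:=\sum_{k=1}^{n-1}u_kg(\xi_k)$ and $R:=\xi(u)-T$. By Lemma 4.2,
$$\|T-\mathsf E_nT\|_2=o\big(\sqrt{\delta(n)}\big).\tag{4.4}$$
If $J=\infty$, then $\mathsf ER^2=\sum_{k\le0}u_k^2\le\delta_\kappa(n)$, and the claim follows from (2.1).

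Now let $\kappa=J<\infty$. Put $v_k:=u_k$ for $k\le0$ and $v_k:=u_k/J$ for $k\ge1$. The normal equations for (2.2) say that $v\perp V_n$. We have $\mathsf ER^2=\delta_J(n)$ and
$$R=\sum_kv_k\psi(\xi_k)+\sum_{k\le0}u_k\big(\xi_k-\psi(\xi_k)\big).$$
For $y\in V_n$, integration by parts gives
$$\mathsf E\Big[e^{i\xi(y)}\sum_kv_k\psi(\xi_k)\Big]=i\langle y,v\rangle\,\mathsf Ee^{i\xi(y)}=0 .$$
By uniqueness of Fourier transforms, the first sum in $R$ has zero conditional expectation given $\mathcal G_n$. Lemma 4.4 applies to the second sum, since $\mathsf E\psi(\xi_0)=0$ and $\mathsf E\xi_0\psi(\xi_0)=1$. Hence $\|\mathsf E_nR\|_2=o(\sqrt{\delta(n)})$.

Together with (4.4), this gives $\mathsf E_n\xi(u)=T+o(\sqrt{\delta(n)})$ in $L^2$, which is (2.3). By (2.1), $\delta_*(n)=\delta_J(n)+o(\delta(n))$. Since $\delta_J\ge\delta/J$, Theorem 2.1 follows. ∎

### 4.4. The short memory case

**Corollary 4.5.** *In Theorem 2.1, suppose also that $J<\infty$, $\sum_j|c_j|<\infty$ and $f>0$ everywhere. Then $\delta_*(n)\sim\delta(n)$.*

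*Proof.* By Wiener's lemma, the coefficients $a_j$ of $1/c$ are summable, and $e_k=\sum_{j\ge0}a_jx_{k-j}$. Let $y=y^{(n)}$ be as in Lemma 4.2. Since $y\perp V_n$,
$$y_k=\sum_{t\le0}a_{k-t}\langle y,x_t\rangle,\qquad1\le k<n.$$
The Hankel operator on the right is compact, and $(\langle y,x_t\rangle)_{t\le0}\to0$ weakly in $\ell^2$. Hence $\sum_{k\ge1}y_k^2\to0$. For $u\in x_n^\circ+V_n$,
$$\delta(n)=\langle y,u\rangle^2\le\|u\|_J^2\Big(1+J\sum_{k\ge1}y_k^2\Big),$$
so $\delta_J(n)\sim\delta(n)$. ∎

## 5. Proof of Theorem 2.2

For $h(z)=\sum_kh_kz^k\in H^2$, put $\|h\|_\kappa^2:=\kappa^{-1}\sum_{k<n}|h_k|^2+\sum_{k\ge n}|h_k|^2$. The substitution $h_k=u_{n-k}$ turns (2.2) into
$$\delta_\kappa(n)=\min\big\{\|Ac-1\|_\kappa^2:\ A\text{ a polynomial},\ \deg A<n,\ A(0)=1\big\}.\tag{5.1}$$
Complex coefficients may be allowed, because taking their real parts does not increase the norm.

### 5.1. Profiles

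Let $h=h^{(n)}\in H^2$, with $\sqrt n\|h\|$ bounded. Define the step functions
$$U_{n,j}(t):=nh_k\zeta_j^k,\qquad k=\lfloor nt\rfloor .$$
Each has norm $\sqrt n\|h\|$. If $U_{n,j}\to U_j$ weakly in $L^2(\mathbb R_+)$ for every $j$, we call $U=(U_1,\dots,U_m)$ the *profile* of $h$. A profile always exists along a subsequence. Since
$$\widehat U_{n,j}(v)=\frac{n(1-e^{-v/n})}{v}\,h(\zeta_je^{-v/n}),$$
the weak convergence is equivalent to $h(\zeta_je^{-v/n})\to\widehat U_j(v)$ for $\operatorname{Re}v>0$.

In the opposite direction, put
$$(S_nU)(z):=\sum_{j=1}^m\sum_{k\ge0}(\bar\zeta_jz)^k\int_{k/n}^{(k+1)/n}U_j(t)\,dt.$$
Then $\sqrt n\|S_nU\|\le\sum_j\|U_j\|$.

**Lemma 5.1.** *The sequence $S_nU$ has profile $U$. If $h$ has profile $U$, then*
$$n\|h\|_\kappa^2=\sum_j\|U_j\|_\kappa^2+n\|h-S_nU\|_\kappa^2+o(1).\tag{5.2}$$

*Proof.* The averages of $U_j$ over the cells $[k/n,(k+1)/n)$ converge to $U_j$ in $L^2$. For $l\ne j$, the functions $(\zeta_j\bar\zeta_l)^{\lfloor nt\rfloor}$ tend to zero in the weak-star topology of $L^\infty$. This proves the first claim.

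By definition, $n\langle h,S_nU\rangle_\kappa=\sum_j\langle U_{n,j},U_j\rangle_\kappa$, which tends to $\sum_j\|U_j\|_\kappa^2$. This applies in particular to $h=S_nU$. Expanding $\|h-S_nU\|_\kappa^2$ gives (5.2). ∎

The lemma remains valid if only some of the points $\zeta_j$ are used.

### 5.2. A dense subset of $\mathcal A_d$

By Fourier inversion, each $\eta\in C_c^\infty(\mathbb R)$ can be written as $\eta(t)=\int e^{-st}K_\eta(\omega)\,d\omega$, where $s=1+i\omega$ and $K_\eta$ is a Schwartz function. For a tempered distribution $D$ supported in $[0,\infty)$, Parseval's formula reads
$$\langle D,\eta\rangle=\int\widehat D(s)K_\eta(\omega)\,d\omega.\tag{5.3}$$
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and define
$$U_d^0:=\int U_d^sK_\chi(\omega)\,d\omega\in L^2(\mathbb R_+).$$
Then $v^d(1+\widehat U_d^0(v))=\int(v+s)^dK_\chi\,d\omega$. By (5.3), this means $\Phi_{-d}*(\Phi_0+U_d^0)=\chi\Phi_{-d}$. In particular, $U_d^0\in\mathcal A_d$.

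**Lemma 5.2.** *The functions $U_d^0+\Phi_d*\varphi$, with $\varphi\in C_c^\infty(0,1)$, form a dense subset of $\mathcal A_d$.*

*Proof.* They belong to $\mathcal A_d$, because $\Phi_d*\varphi$ is smooth and is $O(t^{d-1})$ at infinity. Let $U\in\mathcal A_d$ and $Y:=U-U_d^0$. Then $\Phi_{-d}*Y$ is supported in $[0,1]$. Put $Y_\varepsilon(t):=Y((t-\varepsilon)/(1-2\varepsilon))$, where $Y$ is extended by zero. By homogeneity, $\Phi_{-d}*Y_\varepsilon$ is supported in $[\varepsilon,1-\varepsilon]$. A sufficiently fine mollification of $Y_\varepsilon$ therefore has the form $\Phi_d*\varphi$ with $\varphi\in C_c^\infty(0,1)$. These functions approximate $Y$ in $L^2$. ∎

### 5.3. The upper bound

By Lemma 3.1(i) and (iv), $q_{n,s}-1$ has profile $U^s:=(U_{d_j}^s)_j$. By Lemma 3.1(iii) and (5.2) with $\kappa=1$,
$$\sqrt n\,\|q_{n,s}-1-S_nU^s\|\to0.\tag{5.4}$$
Let $a_k$ be the Taylor coefficients of $1/c$, and put
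$$A_n^0(z):=\sum_{k\ge0}a_k\chi(k/n)z^k=\int\frac{K_\chi(\omega)}{c(ze^{-s/n})}\,d\omega .$$
This polynomial is admissible in (5.1), and $A_n^0c-1=\int(q_{n,s}-1)K_\chi\,d\omega$. Lemma 3.1(iv) allows us to integrate (5.4) by dominated convergence. With $U^0:=(U_{d_j}^0)_j$, we get
$$\sqrt n\,\|A_n^0c-1-S_nU^0\|\to0.\tag{5.5}$$

Next, fix $j$ and $\varphi_j\in C_c^\infty(0,1)$, and define
$$B_{n,j}(z):=\frac1{n\,c(\zeta_je^{-1/n})}\sum_k\varphi_j(k/n)(\bar\zeta_jz)^k .$$
This polynomial has degree less than $n$ and vanishes at zero. For $z=\zeta_je^{-ix/n}$ with $|x|\le\pi n$, we have $B_{n,j}(z)c(z)=F_n(x)q_{n,1}(z)$, where
$$F_n(x):=\frac{c(\zeta_je^{-(1+ix)/n})}{c(\zeta_je^{-1/n})}\cdot\frac1n\sum_k\varphi_j(k/n)e^{-ixk/n}.$$
Repeated summation by parts shows that the second factor is $O((1+|x|)^{-l})$ for every $l$, uniformly in $n$. By Lemma 3.1(i) and (ii),
$$F_n(x)\to(1+ix)^{-d_j}\widehat\varphi_j(ix),\qquad|F_n(x)|\le\frac C{1+|x|}.$$

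In the integral $n\|B_{n,j}c\|^2=\frac1{2\pi}\int_{|x|\le\pi n}|F_nq_{n,1}|^2dx$, the range $|x|>R\ge1$ contributes at most $C/R$, by Lemma 3.1(iv). On $|x|\le R$ we use Lemma 3.1(iii). Hence
$$n\|B_{n,j}c\|^2\to\frac1{2\pi}\int|(ix)^{-d_j}\widehat\varphi_j(ix)|^2dx=\|\Phi_{d_j}*\varphi_j\|^2.$$
By Lemma 3.1(i), the profile of $B_{n,j}c$ at $\zeta_j$ is $\Phi_{d_j}*\varphi_j$. Applying (5.2) with $\kappa=1$ and the single point $\zeta_j$ gives
$$\sqrt n\,\big\|B_{n,j}c-S_n(0,\dots,\Phi_{d_j}*\varphi_j,\dots,0)\big\|\to0.\tag{5.6}$$

Take $A=A_n^0+\sum_jB_{n,j}$ in (5.1). By (5.2), (5.5) and (5.6),
$$\limsup_{n\to\infty}n\delta_\kappa(n)\le\sum_j\|U_{d_j}^0+\Phi_{d_j}*\varphi_j\|_\kappa^2.$$
Lemma 5.2 now gives the upper bound in Theorem 2.2.

### 5.4. The lower bound

Let $A_n(z)=\sum_kA_{n,k}z^k$ be the minimizer in (5.1), and let $h:=A_nc-1$. By the upper bound, $\sqrt n\|h\|$ is bounded. Choose a subsequence which attains $\liminf n\delta_\kappa(n)$ and along which $h$ has a profile $U$. By (5.2), it suffices to show that $U_j\in\mathcal A_{d_j}$.

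Let $\eta\in C_c^\infty(1,\infty)$. Since $\deg A_n<n$,
$$0=c(\zeta_je^{-1/n})\sum_kA_{n,k}\zeta_j^k\eta(k/n)=\int\big(1+h(\zeta_je^{-s/n})\big)\frac{c(\zeta_je^{-1/n})}{c(\zeta_je^{-s/n})}K_\eta(\omega)\,d\omega .$$
Here $|h(\zeta_je^{-s/n})|\le\|h\|(1-e^{-2/n})^{-1/2}\le C$. By Lemma 3.1(i) and (ii), dominated convergence and (5.3),
$$0=\int\big(1+\widehat U_j(s)\big)s^{d_j}K_\eta(\omega)\,d\omega=\big\langle\Phi_{-d_j}*(\Phi_0+U_j),\eta\big\rangle .$$
Thus $U_j\in\mathcal A_{d_j}$. ∎

## 6. Proof of Theorem 2.3

Dilations about $t=1$ preserve the two weights in $\|\cdot\|_\kappa$, which suggests a Mellin transform centered at that point. We then complete a square by spectral factorization, as in the Yovits–Jackson formula for the stationary filtering error [21]. In this section, $s$ is a complex variable and $H^1$, $H^2$ denote the Hardy spaces of $\{\operatorname{Re}s>\frac12\}$. Define $\nu\in\mathbb R$ by $\sinh\pi\nu=\sqrt{\kappa-1}\,\sin\pi d$.

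### 6.1. The Mellin transforms

By Lemma 5.2, it is enough to consider $U$ with
$$\Phi_0+U=\Phi_d*\mu,\qquad\mu=\chi\Phi_{-d}+\varphi,\qquad\varphi\in C_c^\infty(0,1).$$
The distribution $\mu$ has compact support in $[0,1)$. To the right of this support,
$$U(t)=\frac1{\Gamma(d)}\big\langle\mu(y),(t-y)^{d-1}\big\rangle,\tag{6.1}$$
which is smooth and is $O(t^{d-1})$. Define the entire function $\tilde\mu(s):=\langle\mu(y),(1-y)^{s+d-1}\rangle$, and
$$M(s):=1+\int_0^1(1-t)^{s-1}U(t)\,dt,\qquad N(s):=\int_1^\infty(t-1)^{s-1}U(t)\,dt .$$
The integrals converge for $\operatorname{Re}s>0$ and $0<\operatorname{Re}s<1-d$ respectively. We have $M-1\in H^2$. By Plancherel's theorem on the line $s=\frac12+i\omega$,
$$\kappa\|U\|_\kappa^2=\frac1{2\pi}\int\big(|M-1|^2+\kappa|N|^2\big)\,d\omega.\tag{6.2}$$

Evaluate the identity $\Phi_s*(\Phi_0+U)=\Phi_{s+d}*\mu$ at $t=1$, where both sides are continuous. Also insert (6.1) into $N$ and use the beta integral. This gives
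$$M(s)=\frac{\Gamma(s)}{\Gamma(s+d)}\tilde\mu(s),\qquad N(s)=\frac{\Gamma(s)\Gamma(1-d-s)}{\Gamma(d)\Gamma(1-d)}\tilde\mu(s).$$
By the reflection formula, $M=\Theta\sin\pi(s+d)$ and $N=\Theta\sin\pi d$, where $\Theta(s):=\pi^{-1}\Gamma(s)\Gamma(1-d-s)\tilde\mu(s)$.

### 6.2. Factorization

On the line $s=\frac12+i\omega$, we have $|\sin\pi(s+d)|^2=\cosh^2\pi\omega-\sin^2\pi d$. Therefore
$$|M|^2+\kappa|N|^2=|\Theta|^2\big(\cosh^2\pi\omega+\sinh^2\pi\nu\big)=|\Theta|^2\cosh\pi(\omega+\nu)\cosh\pi(\omega-\nu).$$
We also have $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ and, on this line, $|\Gamma(1-d-s)|=|\Gamma(s-d)|$. It follows that
$$|M|^2+\kappa|N|^2=|G|^2,\qquad G:=W\tilde\mu,\qquad W(s):=\frac{\Gamma(s)\Gamma(s-d)}{\Gamma(s+i\nu)\Gamma(s-i\nu)}.\tag{6.3}$$

In the closed half-plane $\operatorname{Re}s\ge\frac12$, the function $G$ is holomorphic and $M=M_0G$, where, by Stirling's formula,
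$$M_0(s):=\frac{\Gamma(s+i\nu)\Gamma(s-i\nu)}{\Gamma(s+d)\Gamma(s-d)}=1-\frac{d^2+\nu^2}s+O(|s|^{-2}).$$
In particular, $|G-1|\le2|M-1|+C/|s|$, so $G-1\in H^2$. The function
$$G-M-\frac{d^2+\nu^2}s=(G-1)(1-M_0)+\Big(1-M_0-\frac{d^2+\nu^2}s\Big)$$
belongs to $H^1$, so its integral over the boundary line vanishes. Also $\frac1\pi\int\operatorname{Re}(1/s)\,d\omega=1$. Substituting (6.3) into (6.2), we obtain
$$\kappa\|U\|_\kappa^2=\frac1{2\pi}\int\big(|G-1|^2+2\operatorname{Re}(G-M)\big)d\omega=d^2+\nu^2+\frac1{2\pi}\int|G-1|^2d\omega.\tag{6.4}$$

### 6.3. The infimum

Since $d^2+\nu^2=\Omega(d,\kappa)$, it remains to make the last integral in (6.4) arbitrarily small. Adding $\varphi$ to $\mu$ adds $W\tilde\varphi$ to $G$. So it suffices to show that $\{W\tilde\varphi:\varphi\in C_c^\infty(0,1)\}$ is dense in $H^2$.

After the substitution $1-y=e^{-x}$, the functions $\tilde\varphi$ are exactly the transforms $\int_0^\infty e^{-(s-1/2)x}\phi(x)\,dx$ with $\phi\in C_c^\infty(0,\infty)$. They are dense in $H^2$ and decay faster than any power of $|s|$.

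Fix an integer $l\ge|d|$. The functions $s^l\tilde\varphi$ are dense as well. Indeed, they are the transforms of $(\partial_x+\frac12)^l\phi$, and the equation $(-\partial_x+\frac12)^lY=0$ has no nonzero solution in $L^2(\mathbb R_+)$.

In the closed half-plane, $|W(s)|$ is bounded above and below by positive multiples of $|s|^{-d}$. So $Ws^{-l}$ is bounded, and the closure of $\{W\tilde\varphi\}$ contains $Ws^{-l}H^2$. The latter space contains every $\tilde\varphi$, because $s^l\tilde\varphi/W\in H^2$. Hence the closure is all of $H^2$. ∎

## 7. Proof of Theorem 2.4

Put $t:=\sqrt{\delta(n)}$, which tends to zero. Let $\eta:=\xi(Q_nx_n^\circ)$ and $Y:=(\eta-\mathsf E_n\eta)/t$. Then
$$X_n=\mathsf E_nX_n+tY+\xi_n,\qquad\mathsf E_nY=0,\qquad t^2\mathsf EY^2=\delta_*(n),$$
and $\xi_n$ is independent of $(Y,\mathcal G_n)$. By the Marcinkiewicz–Zygmund inequality, $Y$ is bounded in $L^r$ uniformly in $n$.

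For $x\in\mathbb R$, put $F:=\rho(x-tY)$ and $\bar F:=(\mathsf E_nF^2)^{1/2}$. As a function of $x$, $\bar F^2$ is the conditional density of $\xi_n+tY$ given $\mathcal G_n$. All densities involved are bounded and have integrable second moments. Fubini's theorem therefore gives
$$\mathsf h(X_n\mid X_1,\dots,X_{n-1})-\mathsf h(\xi_0)=\int\mathcal E_n(x)\,dx,$$
where $\mathcal E_n(x):=\mathsf E(F^2\log F^2-\bar F^2\log\bar F^2)\ge0$.

For $a>0$ and $y\ge0$, let $\Psi_a(y):=y^2\log(y^2/a^2)-y^2+a^2$. Then
$$0\le\Psi_a(y)\le C(y-a)^2\big(1+\log_+(y/a)\big),\qquad\Psi_a(y)\sim2(y-a)^2\ \text{ as }y\to a.\tag{7.1}$$
Since $\mathsf EF^2=\mathsf E\bar F^2$, for every $a>0$ we have
$$\mathcal E_n(x)=\mathsf E\Psi_a(F)-\mathsf E\Psi_a(\bar F)\le\mathsf E\Psi_a(F).\tag{7.2}$$

### 7.1. An integrable majorant

Let $\mathcal M(x):=\sup_{y\ne0}|\rho(x-y)-\rho(x)|/|y|$. It is positive and is bounded by the Hardy–Littlewood maximal function of $\rho'$, so $\mathcal M\in L^2(\mathbb R)$. Take $a=\rho(x)+t\mathcal M(x)$. Then $F\le a(1+|Y|)$ and $|F-a|\le t\mathcal M(x)(1+|Y|)$. By (7.1), (7.2) and the $L^r$ bound on $Y$,
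$$t^{-2}\mathcal E_n(x)\le C\mathcal M(x)^2.\tag{7.3}$$

### 7.2. The pointwise limit

Fix $x$ at which $\rho$ is differentiable and $\mathcal M(x)<\infty$. Put $Z:=(F-\rho(x))/t$. Then $|Z|\le\mathcal M(x)|Y|$, and $Z+\rho'(x)Y\to0$ in probability, hence in $L^2$. We claim that
$$t^{-2}\mathcal E_n(x)-2\rho'(x)^2\,\mathsf EY^2\to0.\tag{7.4}$$

Suppose first that $a:=\rho(x)>0$. Since $\rho$ is bounded, (7.1) and uniform integrability give
$$t^{-2}\mathsf E\Psi_a(F)=2\rho'(x)^2\mathsf EY^2+o(1).$$
The variable $\bar Z:=(\bar F-a)/t$ satisfies $|\bar Z|\le(\mathsf E_nZ^2)^{1/2}$, so it is bounded in $L^r$. Moreover,
$$|\bar Z|\le\frac{|\bar F^2-a^2|}{ta}=\Big|2\mathsf E_nZ+\frac ta\mathsf E_nZ^2\Big|\to0\quad\text{in }L^1,$$
because $\mathsf E_nY=0$. Thus $t^{-2}\mathsf E\Psi_a(\bar F)\le C_a\mathsf E\bar Z^2\to0$, and (7.4) follows from (7.2).

If $\rho(x)=0$, then $\rho'(x)=0$ and $Z\to0$ in probability. Taking $a=\varepsilon t$ in (7.2) gives $t^{-2}\mathcal E_n(x)\le\mathsf E\Psi_\varepsilon(Z)\to\varepsilon^2$. As $\varepsilon>0$ is arbitrary, (7.4) holds here too.

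By (7.3), we may integrate (7.4) over $x$. Since $\int(\rho')^2=J/4$, this proves the theorem. ∎

## Appendix A. Proof of (3.2)

The coefficients of $h$ are $b_k(1-e^{-sk/n})$. Let $h_{[l]}$ be the part of its Taylor series with $2^l\le k<2^{l+1}$. By (3.1), both $\|h_{[l]}\|_\infty$ and $2^{l/2}\|h_{[l]}\|_2$ are at most $C_s\varepsilon_l\min(1,2^l/n)$. By interpolation, so is $2^{l/r}\|h_{[l]}\|_r$ for every $r\ge2$. Summing over $l$,
$$n^{1/r}\|h\|_r\le C_s\sum_{2^l\le n}\varepsilon_l\Big(\frac{2^l}n\Big)^{1/2}+\frac{C_s}{1-2^{-1/r}}\sup_{2^l>n}\varepsilon_l\le\gamma_nr,$$
where $\gamma_n\to0$ does not depend on $r$. Consequently, for fixed $r$,
$$\|e^h-1\|_r\le\sum_{l\ge1}\frac{\|h\|_{lr}^l}{l!}\le n^{-1/r}\sum_{l\ge1}(e\gamma_nr)^l=o(n^{-1/r}).\qquad∎$$

## Appendix B. Lemmas 4.3 and 4.4 under (A2)

### B.1. Proof of Lemma 4.3

Set $w_k=0$ outside $\{1,\dots,n-1\}$. By (4.1), $\theta:=\sum_kw_k^2Q_{kk}\to0$. The variables $\check\xi_k:=\xi(Pe_k)$ are $\mathcal G_n$-measurable, and $\mathsf E(\check\xi_k-\xi_k)^2=Q_{kk}$. It suffices to prove
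$$\operatorname{Var}D\le C\theta,\qquad D:=\sum_kw_k\big(g(\check\xi_k)-g(\xi_k)\big).\tag{B.1}$$

Let $H_l(\xi_l)$ be the sum defining $D$ with the term $k=l$ omitted, regarded as a function of $\xi_l$. The Efron–Stein inequality gives
$$\operatorname{Var}D\le\sum_l\mathsf E\big(D-H_l(0)\big)^2\le C\theta+2\sum_l\mathsf E\big(H_l(\xi_l)-H_l(0)\big)^2 .$$
We have $|H_l''|\le M_l:=\|g''\|_\infty\sum_k|w_k|Q_{lk}^2$. By the Cauchy–Schwarz inequality, $\sum_lM_l^2\le C\theta$. Since $H_l'(0)$ is independent of $\xi_l$ and $\mathsf E\xi_0^4<\infty$, Taylor's formula gives
$$\|H_l(\xi_l)-H_l(0)\|_2\le\|H_l'(0)\|_2+CM_l\le\|H_l'(\xi_l)\|_2+CM_l .$$
Finally,
$$H_l'(\xi_l)=-\sum_kQ_{lk}w_kg'(\xi_k)-\sum_kQ_{lk}w_k\big(g'(\check\xi_k)-g'(\xi_k)\big)+Q_{ll}w_lg'(\check\xi_l).$$
For each of the three terms, the sum over $l$ of the second moments is at most $C\theta$. For the first term, this uses $\mathsf Eg'(\xi_0)=0$. For the second, it uses $\|Q\|\le1$ and the bound on $g''$. For the third, it uses the bound on $g'$. This proves (B.1). ∎

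**Remark 4.** In Theorem 2.1, suppose that (A2) holds, $J<\infty$, and $\psi$ is $C^2$ with bounded first and second derivatives, as for the logistic law. With $g(x)=x-\psi(x)/J$, (2.3) and (B.1) show that the explicit predictor
$$\xi(x_n^\circ-u)+\sum_{k=1}^{n-1}u_k\big(g(\check\xi_k)-\mathsf Eg(\check\xi_k)\big)$$
has relative error asymptotic to $\delta_*(n)$. It is a linear predictor plus a weighted sum of transformed linear residuals.

### B.2. Proof of Lemma 4.4

Let $I=\{p>0\}$. The functions $g=\vartheta''/p$ with $\vartheta\in C_c^\infty(I)$ satisfy the two constraints. They are dense among all functions satisfying them, since an element of $L^2(p)$ orthogonal to all of them is affine on the interval $I$. So it is enough to treat such $g$, and $w$ with finite support in $\{k\le0\}$.

Put $\tau:=-\vartheta'/p$. This function is bounded and $\mathsf E\tau(\xi_0)=0$. For $y\in V_n$, $F:=e^{i\xi(y)}$ and $l\ne k$, integration by parts gives
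$$\mathsf EFg(\xi_k)=iy_k\,\mathsf EF\tau(\xi_k),\qquad\mathsf EF\tau(\xi_k)\psi(\xi_l)=iy_l\,\mathsf EF\tau(\xi_k).$$
Since $y_k=\sum_lP_{kl}y_l$, uniqueness of Fourier transforms yields
$$\mathsf E_nT=\mathsf E_n\Big(\sum_kw_kP_{kk}\,g(\xi_k)+\sum_{k\ne l}w_kP_{kl}\,\tau(\xi_k)\psi(\xi_l)\Big).$$
The terms of the first sum are orthogonal. Two terms of the second sum are orthogonal unless they involve the same unordered pair $\{k,l\}$. As $\sum_lP_{kl}^2=P_{kk}$, we conclude from (4.1) that
$$\|\mathsf E_nT\|_2^2\le C\sum_{k\le0}w_k^2P_{kk}\to0.\qquad∎$$
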